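\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Anc}{\mathsf{Anc}}
\newcommand{\lca}{\mathsf{LCA}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\exact}[1]{\textsf{AP-Exact$#1$-LCA}}
\newcommand{\countlca}{\textsf{AP-\#LCA}}
\newcommand{\vlca}{\textsf{Ver-LCA}}
\newcommand{\hyper}[1]{\textsf{$(#1,3)$-Hyperclique}}

\title{Listing, Verifying and Counting Lowest Common Ancestors\\ in DAGs: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a directed acyclic graph (DAG) may have many lowest common ancestors (LCAs). Mathialagan, Vassilevska Williams and Xu [ICALP'22] proved that all pairs with at most two LCAs can be found, together with their LCAs, in $O(n^\omega)$ time. We give a simpler proof of this theorem, and of the other three results announced in their abstract.
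\begin{itemize}
\item After the transitive closure, our algorithm performs one matrix product and one sort. It uses positive vertex weights, so the fingerprint that finds a set of LCAs also certifies it. There is no verification algorithm and no restart, and pairs with zero, one and two LCAs are handled together.
\item The reductions behind the lower bounds for listing, counting and verifying LCAs all follow from one formula for the LCAs in a three-layer DAG. They no longer need Max-SAT, weighted hypercliques, or a fast algorithm for all-pairs LCA.
\end{itemize}
\end{abstract}

\section{Introduction}

A common ancestor of vertices $u$ and $v$ in a DAG is a vertex that reaches both. It is a lowest common ancestor (LCA) if it reaches no other common ancestor. Bender et al.~\cite{Bender} showed that one LCA for each pair in an $n$-vertex DAG can be found in subcubic time. Faster algorithms were given by Czumaj, Kowaluk and Lingas~\cite{CKL} and by Grandoni et al.~\cite{Grandoni}.

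Pairs with few LCAs are easier. Kowaluk and Lingas~\cite{KL} handled the pairs with a unique LCA in $O(n^\omega\log n)$ time, where $\omega$ is the matrix multiplication exponent. They also showed how to check a proposed complete list of one or two LCAs per pair. Mathialagan, Vassilevska Williams and Xu~\cite{MVX} then showed how to \emph{find} such lists in $O(n^\omega)$ time. They complemented this with conditional lower bounds for listing more LCAs, for counting them and for verifying them.

This paper asks how much machinery these results need.

\subsection{Our results}

The abstract of \cite{MVX} announces four results. We take the first, which is the only unconditional one, as the main theorem. We also reprove the other three. Table~\ref{tab:compare} lists the steps that disappear.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{2.7cm}|p{6.7cm}|p{5.2cm}}
Result & Proof in \cite{MVX} & Proof here\\ \hline
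At most two LCAs & Two successive algorithms, separate products for intersections and unions, two verification procedures from \cite{KL}, restarts & One algorithm with one product and a constant-time test\\ \hline
Three to six LCAs & Four reductions, two of them sketched & One reduction, proved in full\\ \hline
Counting, from SAT & SAT $\to$ Max-SAT $\to$ weighted hyperclique $\to$ hyperclique $\to$ LCA & SAT $\to$ LCA, with one call\\ \hline
Verifying & Runs the algorithm of \cite{Grandoni} & Adds three vertices
\end{tabular}
\caption{The two sets of proofs. In the first row, both also compute the transitive closure.}
\label{tab:compare}
\end{table}

\paragraph{Detecting and listing $O(1)$ LCAs.}
The problem \exact{k} asks which vertex pairs have exactly $k$ LCAs.

\begin{theorem}[Main theorem; {\cite[Theorem 2]{MVX}}]\label{thm:main}
There is a Las Vegas algorithm that finds all vertex pairs of a DAG with at most two LCAs and lists their LCAs. It runs in $O(n^\omega)$ time with high probability and in expectation. In particular, it solves \exact{1} and \exact{2}.
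\end{theorem}

Two ideas in our proof come from earlier work. Looking up a random fingerprint of the set of common ancestors is due to \cite{MVX}. Verifying a list of LCAs by comparing the sizes of two nested sets is due to \cite{KL}. In \cite{MVX} these are separate computations, and the fingerprints are taken modulo $p$. Our observation is that a fingerprint with \emph{positive integer} weights is itself a notion of size: nested sets of equal weight are equal. The lookup therefore does the work of the verification. By inclusion--exclusion, all fingerprints can be read from a single matrix.

Recent preprints refute the hyperclique hypothesis~\cite{ALPPW,CIMY,Fischer} and the Exponential Time Hypothesis~\cite{ETH}, which would make lower bounds under the hyperclique hypothesis or SETH vacuously true. We make no use of this. We state and prove each lower bound as an explicit reduction, which keeps its meaning whatever the status of the hypothesis. Throughout, $\tau\ge2$ is a constant.

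\begin{theorem}[{\cite[Section 6.1]{MVX}}]\label{thm:exact}
Let $(k,\ell,e)$ be one of $(3,4,\frac52)$, $(4,5,\frac83)$, $(5,6,\frac{14}5)$, $(6,5,3)$. If \exact{k} can be solved in $O(n^\tau)$ time, then \hyper{\ell} can be solved in $O(n^{\ell-e+\tau})$ time.
\end{theorem}

Thus the \hyper{\ell} hypothesis gives an $n^{e-o(1)}$ lower bound for \exact{k}. The same bound holds for listing up to $k+1$ LCAs per pair, since such a list shows whether there are exactly $k$.

\paragraph{Counting LCAs.}
The next theorem gives the $n^{3-o(1)}$ lower bound under SETH, and shows that counting LCAs is at least as hard as detecting a $4$-clique.

\begin{theorem}[{\cite[Theorems 4 and 5]{MVX}}]\label{thm:count}\leavevmode
\begin{enumerate}
\item[(a)] Let $g(n)\to\infty$. If $\min\{|\lca(u,v)|,g(n)\}$ can be computed for all pairs in $O(n^\tau)$ time, then for every fixed $q$, $q$-SAT on $N$ variables can be solved in $2^{\tau N/3}\operatorname{poly}(N)$ time.
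\item[(b)] If the LCAs of all pairs can be counted in $T(n)$ time, then a $4$-clique can be detected in $O(T(n)+n^\omega)$ time.
\end{enumerate}
\end{theorem}

\paragraph{Verifying LCAs.}
In \vlca{} we receive one proposed LCA per pair and must decide whether all the proposals are correct.

\begin{theorem}[{\cite[Theorem 7]{MVX}}]\label{thm:ver}
If \vlca{} can be solved in $O(n^\tau)$ time, then \hyper{4} can be solved in $O(n^{\tau+3/2})$ time.
\end{theorem}

This gives the $n^{2.5-o(1)}$ lower bound under the \hyper{4} hypothesis.

\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} proves the main theorem. Sections~\ref{sec:lb} and~\ref{sec:ver}, which are independent of Section~\ref{sec:alg}, contain the reductions. Section~\ref{sec:open} poses two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $G=(V,E)$ be a DAG with $n\ge2$ vertices. Every vertex reaches itself. We write $\Anc(v)$ for the set of vertices that reach $v$, and $\Anc(S)=\bigcup_{v\in S}\Anc(v)$. Let $\low(X)$ be the set of vertices of $X$ that reach no other vertex of $X$, so that
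\[
\lca(u,v)=\low(\Anc(u)\cap\Anc(v)).
\]
A set is an \emph{antichain} if none of its vertices reaches another. Every set $\lca(u,v)$ is an antichain, and every antichain $S$ satisfies
\begin{equation}\label{eq:low}
\low(\Anc(S))=S.
\end{equation}
Indeed, each vertex of $\Anc(S)\setminus S$ reaches a vertex of $S$, while a path from $s\in S$ to another vertex of $\Anc(S)$ would extend to another vertex of $S$.

For a weight function $f$ on $V$ we put $f(X)=\sum_{x\in X}f(x)$. We write $[h]=\{1,\dots,h\}$.

\subsection{Model of Computation}
Our conventions are those of \cite{MVX}. We use a word-RAM with $O(\log n)$-bit words, and $O(n^\omega)$ is the time to multiply two $n\times n$ matrices with $O(\log n)$-bit integer entries. The transitive closure of an $n$-vertex graph can be computed in $O(n^\omega)$ time~\cite{FM}. Time bounds are assumed to satisfy $T(O(n))=O(T(n))$. Our reductions are deterministic. If the algorithm they call has bounded error, a majority vote on each call costs a further logarithmic factor.

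\subsection{Fine-Grained Hypotheses}
The \hyper{\ell} problem asks whether an $n$-vertex $3$-uniform hypergraph has $\ell$ vertices of which every three form a hyperedge. The corresponding hypothesis~\cite{LVW} asserts that this takes $n^{\ell-o(1)}$ time. The Strong Exponential Time Hypothesis (SETH)~\cite{IP} asserts that there is no $\varepsilon>0$ such that $q$-SAT is in $O(2^{(1-\varepsilon)N})$ time for every $q$.

\section{An Algorithm for Pairs with at Most Two LCAs}\label{sec:alg}

The following test is valid for every choice of positive weights. Randomness will affect only the running time.

\begin{lemma}\label{lem:test}
Let $f$ be a positive weight function, let $S$ be an antichain, and let $C=\Anc(u)\cap\Anc(v)$. Then
\[
S=\lca(u,v)\quad\Longleftrightarrow\quad S\subseteq C\ \text{ and }\ f(\Anc(S))=f(C).
\]
\end{lemma}

\begin{proof}
Either side implies $S\subseteq C$, and hence $\Anc(S)\subseteq C$. If $S=\lca(u,v)$, this inclusion is an equality, since every common ancestor reaches a lowest one. Conversely, if the weights agree, positivity forces $\Anc(S)=C$, and \eqref{eq:low} gives $S=\low(C)=\lca(u,v)$.
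\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a constant $c\ge2$, and draw the weights $f(x)$ independently and uniformly from $[n^{c+4}]$. A \emph{candidate} is an antichain $S$ with $|S|\le2$, and its \emph{key} is $f(\Anc(S))$. There are at most $n^2$ candidates.
\begin{enumerate}
\item Compute the transitive closure $Z$, where $Z[x,v]$ is $1$ if $x\in\Anc(v)$ and $0$ otherwise. Compute $F=Z^{\mathsf T}\operatorname{diag}(f)\,Z$, so that $F[u,v]=f(\Anc(u)\cap\Anc(v))$.

\item List the candidates. The keys of $\emptyset$, $\{a\}$ and $\{a,b\}$ are, respectively,
\[
0,\qquad F[a,a],\qquad F[a,a]+F[b,b]-F[a,b].
\]
Radix sort the keys together with the entries of $F$. This gives each pair $(u,v)$ a pointer to the list of candidates with key $F[u,v]$.

\item For each pair $(u,v)$, scan its list for a candidate whose vertices all reach both $u$ and $v$, and output that candidate as $\lca(u,v)$. If there is none, report that the pair has more than two LCAs.
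\end{enumerate}
By Lemma~\ref{lem:test}, Step 3 accepts a candidate if and only if it equals $\lca(u,v)$. So the output is always correct.

Step 1 takes $O(n^\omega)$ time. Step 2 takes $O(n^2)$ time, as it sorts $O(n^2)$ integers of magnitude $n^{O(1)}$. Step 3 spends constant time per scanned candidate, so it takes $O(n^2)$ time if the keys are distinct and $O(n^4)$ time in any case.

By \eqref{eq:low}, for distinct candidates $S,S'$ some vertex $x$ lies in exactly one of $\Anc(S)$ and $\Anc(S')$. Once the other weights are fixed, at most one value of $f(x)$ makes their keys equal. Hence all keys are distinct except with probability at most $n^4/n^{c+4}=n^{-c}$. The running time is therefore $O(n^\omega)$ with probability at least $1-n^{-c}$, and also in expectation.
\end{proof}

\begin{remark}\label{rem:det}
For unique LCAs, neither randomness nor sorting is needed. Let $V=[n]$. In topological order, choose $f(x)\in[n]$ so that $f(\Anc(x))\equiv x\pmod n$; this takes $O(n^2)$ time given $Z$. If $u,v$ have a unique LCA, it must be the vertex congruent to $F[u,v]$ modulo $n$, and Lemma~\ref{lem:test} tests that vertex in constant time. This solves \exact{1} deterministically in $O(n^\omega)$ time. The choice of $f$ is M\"obius inversion, as in the classical factorization of meet matrices~\cite{Lindstrom,Wilf}.
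\end{remark}

\section{Lower Bounds}\label{sec:lb}

Three-layer DAGs are used throughout \cite{MVX}. We compute their LCAs once, and afterwards argue only about sets.

A \emph{labelled DAG} has a top layer $U$, a middle layer $W$ and a bottom layer. Each top or bottom vertex $v$ has a label $L(v)\subseteq W$. A top vertex $u$ has edges to the vertices of $L(u)$ and to all bottom vertices. A bottom vertex $x$ also has edges from the vertices of $L(x)$. There are no other edges.

\begin{lemma}\label{lem:layers}
For distinct bottom vertices $x,y$ of a labelled DAG,
\[
\lca(x,y)=\bigl(L(x)\cap L(y)\bigr)\ \cup\ \{u\in U: L(u)\cap L(x)\cap L(y)=\emptyset\}.
\]
\end{lemma}

\begin{proof}
The common ancestors are the vertices of $U$ and of $L(x)\cap L(y)$. The only paths between two of them are the edges from a vertex $u\in U$ to $L(u)\cap L(x)\cap L(y)$.
\end{proof}

\subsection{Lower Bounds for \exact{k}}

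We first show that one call to \exact{k} handles any $k$ constraints with small enough tables. Fix constants $h$ and $k\ge2$, and \emph{blocks} $P_1,\dots,P_k\subseteq[h]$ with $P_1\cup P_2=[h]$. For sets $D_1,\dots,D_h$ and $P\subseteq[h]$, write $D_P=\prod_{j\in P}D_j$. For $z\in D_{[h]}$, write $z_P$ for its restriction to $P$.

\begin{lemma}\label{lem:csp}
Suppose $|U|=n$ and $|D_{P_i}|\le n$ for all $i$, and let relations $R_i\subseteq U\times D_{P_i}$ be given as tables. Call $z\in D_{[h]}$ \emph{good} if some $u\in U$ has $(u,z_{P_i})\in R_i$ for all $i\in[k]$. Then all good $z$ can be listed in $O(n^2)$ time plus one call to \exact{k} on $\Theta(n)$ vertices.
\end{lemma}

\begin{proof}
Take the top layer $U$ and the middle layer $W=\{(i,p):i\in[k],\ p\in D_{P_i}\}$, with
\[
L(u)=\{(i,p)\in W:(u,p)\notin R_i\}.
\]
The bottom layer is $D_{P_1}\sqcup D_{P_2}$. The label of a bottom vertex $x$ consists of all $(i,p)$ such that $p$ and $x$ agree on their shared coordinates.

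Given $z$, consider the bottom vertices $x=z_{P_1}$ and $y=z_{P_2}$. Since $P_1\cup P_2=[h]$, the set $L(x)\cap L(y)$ consists of exactly the $k$ elements $(i,z_{P_i})$. By Lemma~\ref{lem:layers}, $z$ is good if and only if $|\lca(x,y)|\ne k$. There are at most $|D_{P_1}||D_{P_2}|\le n^2$ tuples $z$ to check.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $h=\ell-1$. We use the following blocks and exponents, which are those of \cite{MVX}. Here $134$ stands for $\{1,3,4\}$, and so on.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
k&h&P_1,\dots,P_k&\alpha_1,\dots,\alpha_h\\ \hline
3&3&12,\ 23,\ 13&\frac12,\frac12,\frac12\\
4&4&123,\ 14,\ 24,\ 34&\frac13,\frac13,\frac13,\frac23\\
5&5&134,\ 125,\ 234,\ 35,\ 45&\frac15,\frac15,\frac25,\frac25,\frac35\\
6&4&12,\ 34,\ 13,\ 14,\ 23,\ 24&\frac12,\frac12,\frac12,\frac12
\end{array}
\]
In each row, $P_1\cup P_2=[h]$ and every two coordinates share a block. The $\alpha_j$ sum to $1$ over each block, and to $e-1$ over $[h]$.

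Let $(V,E)$ be a $3$-uniform hypergraph on $n$ vertices. For each $j\in[h]$, partition $V$ into $O(n^{1-\alpha_j})$ groups of size at most $n^{\alpha_j}$. There are $O(n^{h-(e-1)})=O(n^{\ell-e})$ ways to choose one group $D_j$ from each partition. For each choice, apply Lemma~\ref{lem:csp} with $U=V$ and
\[
R_i=\bigl\{(u,p):\{u,p_j,p_{j'}\}\in E\text{ for all distinct }j,j'\in P_i\bigr\}.
\]
As every two coordinates share a block, $z$ is good exactly when some vertex $u$ forms a hyperedge with every two entries of $z$. In that case $u,z_1,\dots,z_h$ are distinct. So there is an $\ell$-hyperclique if and only if, for some choice of groups, the entries of some good $z$ form an $h$-hyperclique. This is checked in constant time per tuple, and the total time is $O(n^{\ell-e}\cdot n^\tau)$.
\end{proof}

\subsection{Lower Bounds for Counting LCAs}

For SAT, the usual split-and-list method (see, e.g., \cite{Williams}) leads directly to Lemma~\ref{lem:csp}.

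\begin{proof}[Proof of Theorem~\ref{thm:count}(a)]
Add unused variables until $3q$ divides $N$, and put $n=2^{N/3}$. Let $U$ be the set of assignments to the first $N/3$ variables. Split the other variables into $h=2q$ equal groups, and let $D_j$ be the set of assignments to group $j$. The blocks are the $k=\binom{2q}{q}$ subsets of $[2q]$ of size $q$, with two complementary ones listed first. Then $|D_{P_i}|=n$.

Put $(u,p)\in R_i$ if the partial assignment $(u,p)$ satisfies every clause whose variables it all assigns. These tables take $n^2\operatorname{poly}(N)$ time to fill. A clause meets at most $q$ groups, so it is checked by some $R_i$. Hence the formula is satisfiable if and only if a good $z$ exists. For large $N$, the value of $g$ on the size of the DAG exceeds the constant $k$, so the truncated counts answer the call to \exact{k} in $O(n^\tau)$ time.
\end{proof}

The next reduction is essentially that of \cite{MVX}. Lemma~\ref{lem:layers} replaces its case analysis.

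\begin{proof}[Proof of Theorem~\ref{thm:count}(b)]
Let $H$ be a graph on a set $V$ of $n$ vertices, with neighbourhoods $\Gamma(v)$. Let $W$ consist of three copies of $V$, and write subsets of $W$ as triples of subsets of $V$. For each $v\in V$ create a top vertex $t_v$ and bottom vertices $x_v,y_v$, with
\begin{gather*}
L(t_v)=(\Gamma(v),\ V\setminus\Gamma(v),\ V\setminus\Gamma(v)),\\
L(x_v)=(\Gamma(v),\{v\},V),\qquad L(y_v)=(\Gamma(v),V,\{v\}).
\end{gather*}
For an edge $ab$ let $K=\Gamma(a)\cap\Gamma(b)$. Then $L(x_a)\cap L(y_b)=(K,\{a\},\{b\})$. This set is disjoint from $L(t_v)$ exactly when $v$ belongs to $K$ and has no neighbour in $K$. By Lemma~\ref{lem:layers},
\[
|\lca(x_a,y_b)|=|K|+2+\#\{\text{isolated vertices of }H[K]\}.
\]
The edge $ab$ lies in a $4$-clique if and only if $H[K]$ has an edge, that is, if and only if this count is less than $2|K|+2$. The DAG has $6n$ vertices, and squaring the adjacency matrix of $H$ gives all the numbers $|K|$.
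\end{proof}

\section{\vlca{}}\label{sec:ver}

A reduction to \vlca{} must propose correct LCAs even for the pairs it does not care about. In \cite{MVX} these are computed by the algorithm of \cite{Grandoni}. We keep the three layers used there, and add three vertices that make the computation unnecessary.

\begin{proof}[Proof of Theorem~\ref{thm:ver}]
Let $(V,E)$ be a $3$-uniform hypergraph on $n$ vertices. Partition $V$ into $O(\sqrt n)$ groups of size at most $\sqrt n$. For each of the $O(n^{3/2})$ triples $(A,B,C)$ of groups, not necessarily distinct, build a labelled DAG with top layer $A\times B$, middle layer $V$ and bottom layer $(B\times C)\sqcup(C\times A)$. The label of a pair $(p,q)$ is $\{w:\{p,q,w\}\in E\}$.

For each $(a,b,c)\in A\times B\times C$ with $\{a,b,c\}\in E$, propose the top vertex $(a,b)$ as an LCA of the bottom vertices $(b,c)$ and $(c,a)$. By Lemma~\ref{lem:layers}, this proposal is wrong exactly when the three labels share a vertex, that is, when $\{a,b,c\}$ extends to a $4$-hyperclique.

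It remains to make correct proposals for the other pairs. Number the layers $1,2,3$ from the top. For $i=0,1,2$, add a vertex $s_i$ in layer $i$, with edges to all old and new vertices of later layers. No old vertex gains a descendant, so the proposals above keep their status. If one vertex of a remaining pair reaches the other, propose that vertex. Otherwise let $i\ge1$ be the smaller of their two layers, and propose $s_{i-1}$. It is a common ancestor, and it is lowest because all common ancestors lie in layers before $i$.

Thus a $4$-hyperclique exists if and only if some instance contains a wrong proposal. Each instance has $O(n)$ vertices and is built in $O(n^2)$ time, so the total time is $O(n^{3/2+\tau})$.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item Is there a deterministic choice of weights, as simple as that of Remark~\ref{rem:det}, that handles pairs with two LCAs?
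\item Lemma~\ref{lem:test} holds for antichains of every size, but there may be $\Theta(n^3)$ antichains of size three. Can the new hyperclique algorithms~\cite{ALPPW,CIMY,Fischer} be adapted to solve \exact{3} in truly subcubic time?
\end{enumerate}

\end{document}
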